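\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\bis}{bis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ps}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Lower bounds on arbitrary Ricci flow invariant curvatures.}
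\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be any Ricci flow invariant cone of curvature operators with
the identity in its interior, and let $A$ be any positive number. We
prove that a compact Ricci flow with $\scal\leq A/t$ and
$\R+\eps\Id\in\cC$ at time zero satisfies $\R+K\eps\Id\in\cC$ up to
time $c/\eps$. The constants $K$ and $c$ depend only on $A$ and the
dimension, and no non-collapsing is assumed.

Richard proved such an estimate for $A<1/4$ and for cones lying between
nonnegative curvature operator and nonnegative Ricci curvature. We
remove these three restrictions, and give an application to manifolds
whose curvature operator is almost in $\cC$.
\end{abstract}

\section{Introduction and statement of the results}

Many applications of the Ricci flow start from a nonnegativity
condition on the curvature which the flow preserves. Negative lower
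bounds on the same curvatures are usually not preserved. One asks
instead whether they get worse by at most a fixed factor during a
definite time. Simon \cite{Si} proved this for the Ricci curvature of
non-collapsed $3$-manifolds. Richard \cite{Ri} proved it in all
dimensions for a class of invariant conditions, assuming a bound on the
scalar curvature of the flow. We show here that his estimate is a
property of every invariant condition.

We first fix the terminology. The space of algebraic curvature
operators is denoted by $S^2_B\Lambda^2\mathbb{R}^n$, and $\Id$ is the
curvature operator of the unit sphere.

\begin{dfn}
An \emph{invariant cone} is a closed convex cone
$\cC\subset S^2_B\Lambda^2\mathbb{R}^n$ which is preserved by $O(n)$
and by Hamilton's ODE $\dot\R=2Q(\R)$. It is an \emph{invariant
nonnegativity condition} if moreover $\Id$ is an interior point of
$\cC$. We write $\R\geq_\cC-\eps\Id$ when $\R+\eps\Id\in\cC$.
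\end{dfn}

Consider a compact Ricci flow with $|\scal|\leq A/t+B$ and
$\R\geq_\cC-\eps\Id$ at time zero, where $\eps\leq1$. Theorem 1.3 of
\cite{Ri} gives $\R\geq_\cC-K\eps\Id$ on a time interval depending on
$n$, $A$ and $B$, provided that:
\begin{itemize}
\item $A<1/4$,
\item $\cC$ contains all nonnegative curvature operators,
\item all operators in $\cC$ have nonnegative Ricci curvature.
\end{itemize}
Our main result is that none of these three assumptions is needed.

\begin{thm}\label{main}
For any $n\geq2$ and any $A>0$, there are positive constants
$K=K(n,A)$ and $c=c(n,A)$ with the following property. Let
$\cC\subset S^2_B\Lambda^2\mathbb{R}^n$ be any invariant nonnegativity
condition, let $\eps>0$, and let $(M^n,g(t))_{t\in[0,T')}$ be a Ricci
flow on a compact manifold such that:
\begin{enumerate}
\item $\R(g(0))\geq_\cC-\eps\Id$,
\item $\scal(g(t))\leq A/t$ for $t\in(0,T')$.
\end{enumerate}
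Then
\[\R(g(t))\geq_\cC-K\eps\Id\qquad\text{for all }t\in[0,T')\cap[0,c/\eps].\]
\end{thm}

The bound $A/t+B$ is covered too, since it is at most $(A+1)/t$ for
$t\leq1/B$.

The closest later result is due to Bamler, Cabezas-Rivas and Wilking
\cite[Theorem 2]{BCW}. They treat four Riemannian cones: nonnegative
and $2$-nonnegative curvature operator, and the cones $\cC_{IC1}$ and
$\cC_{IC2}$ of weakly PIC1 and weakly PIC2 operators. Assuming a lower
bound on the volume of unit balls, they obtain both the lower
curvature bound and $\|\R\|\leq A/t$. Local versions, also
non-collapsed, are in \cite{Lai,LT}; for the underlying maximum
principles see also \cite{Fl}. These works use the inequality
$(\partial_t-\Delta)\ell\leq\scal\cdot\ell+C\ell^2$ for the distance
$\ell$ to the cone in the direction of $\Id$. It is verified cone by
cone, and the coefficient $1$ in front of $\scal$ is essential. We use
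neither this inequality, nor a volume bound, nor a lower Ricci bound.

\begin{ex}
Theorem \ref{main} applies to nonnegative isotropic curvature in every
dimension $n\geq4$. This includes $n=6$, which is excluded from the
evolution inequality of \cite[Proposition 2.2]{BCW}. It also applies
to all the cones of Wilking \cite{Wi} and to the pinching families of
Böhm and Wilking \cite{BW}, with the same constants.
\end{ex}

\begin{rem}
The constant $K$ has to grow with $A$, so assumption 2 cannot be
dropped. Take $dz^2+v_0(1+\eta\cos z)g_{S^2}$ on $S^1\times S^2$, times
a flat $(n-3)$-torus. To first order in $\eta$, the lowest eigenvalue
of $\R$ is $-\eta/2$, and the coefficient of $g_{S^2}$ evolves as
$v_0-2t+\eta v_0e^{-t}\cos z$. Hence the Ricci curvature in the $z$
direction has minimum $-\eta e^{-t}v_0/(v_0-2t)$, while
$v_0/(v_0-2t)=1+t\scal$ when $\eta=0$. Letting $\eta$ and then $v_0$ go
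to zero gives $K\geq2(1+A)/(n-1)$ for the cones considered in
\cite{Ri}. Our proof is by contradiction and gives no explicit upper
bound on $K$.
\end{rem}

As an application, we extend the stability results of \cite{Ri} and
\cite[Corollary 3]{BCW} to all invariant conditions. Only one of the
two lower bounds below has to be small.

\begin{thm}\label{almost}
Let $\cC$ be an invariant nonnegativity condition in dimension
$n\geq3$, and let $v,D>0$. There is an $\eps>0$ such that any compact
manifold $(M^n,g)$ with
\[\vol(M,g)\geq v,\quad\diam(M,g)\leq D,\quad
\R\geq_{\cC_{IC1}}-\Id,\quad\R\geq_\cC-\eps\Id\]
carries a metric whose curvature operator lies in $\cC$.
\end{thm}

Let us describe the proof of Theorem \ref{main}. Richard's barrier,
which involves $t\scal$, works for any cone at points where $t\scal$ is
small. If it fails elsewhere, a blow-up produces a local Ricci flow
whose curvature lies on the boundary of the cone, and which therefore
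has special holonomy. The linearized curvature equation is the
Lichnerowicz heat equation. On such a flow, the pairing of
$\ric\wedge\ric$ with a suitable solution of the adjoint equation is
almost conserved. This yields an integral estimate which excludes the
failure. The idea of controlling the reaction term in an integral sense
comes from \cite{BCW}.

Section \ref{prel} contains the algebraic facts and maximum principles
we need. The limit flows are studied in Section \ref{limits} and the
linearized equation in Section \ref{linear}. Theorems \ref{main} and
\ref{almost} are proved in Sections \ref{proofmain} and \ref{appl}.

\section{Preliminaries about algebraic curvature operators.}\label{prel}

We use the conventions of \cite{BW}. Thus
$\ps{\R}{L}=\operatorname{trace}(\R L)$, and the wedge product of
symmetric tensors is half their Kulkarni--Nomizu product, so that
$\Id=\id\wedge\id$. Let $Q(\cdot,\cdot)$ be the symmetric bilinear map
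associated with $Q(\R)=\R^2+\R^\#$. By \cite{BW}, the form
$\ps{Q(\cdot,\cdot)}{\cdot}$ is fully symmetric and
\[Q(L,\Id)=\ric(L)\wedge\id.\]
We write $L=L_\Id+L_0+L_\cW$ for the splitting into scalar, traceless
Ricci and Weyl parts. The nonzero summands of
$S^2_B\Lambda^2\mathbb{R}^n$ are absolutely irreducible and pairwise
non-isomorphic representations of $O(n)$.

The $O(n)$-average of $L$ is $L_\Id$. So an invariant nonnegativity
condition is either the whole space or is contained in
$\cC_{\scal}=\{\scal\geq0\}$. Theorem \ref{main} holds with $K=1$ for
the whole space and for $\cC_{\scal}$. We call the other conditions
\emph{nontrivial}. There are none for $n=2$, and we assume $n\geq3$
from now on.

Let $\cC^*$ be the dual cone of $\cC$, and for $L\in\cC$ set
\[N(L)=\{\nu\in\cC^*:\ps{L}{\nu}=0\}.\]
The dual cone of $N(L)$ is the tangent cone to $\cC$ at $L$. Invariance
under the ODE means that $\ps{Q(L)}{\nu}\geq0$ for $\nu\in N(L)$. We
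say that $\nu$ is \emph{normalized} if $\ps{\Id}{\nu}=1$.

\begin{lem}\label{alg}
There is $\lambda=\lambda(n)\geq1$ such that, for any nontrivial
invariant nonnegativity condition $\cC$, any $L\in\cC$ and any
normalized $\nu\in\cC^*$,
\[4\ps{\ric(L)\wedge\id}{\nu}\leq\lambda\scal(L),\qquad
\|L_\cW\|\leq\lambda\scal(L).\]
\end{lem}

\begin{proof}
The function $h\mapsto\ps{h\cdot L}{\nu}$ on $O(n)$ is nonnegative and
has mean $\scal(L)/n(n-1)$. It lies in a fixed finite dimensional
space, on which the $L^1$ and $L^2$ norms are equivalent. Schur's
orthogonality relations then give
\begin{equation}\label{schur}
\|L_0\|\,\|\nu_0\|+\|L_\cW\|\,\|\nu_\cW\|\leq C(n)\scal(L).
\end{equation}
As $\ric(L)\wedge\id=(n-1)L_\Id+\frac{n-2}{2}L_0$, the first inequality
follows.

For the second, we may assume $n\geq4$. Let $\Id+W_0$ be the curvature
operator of the Einstein metric on $S^2\times S^{n-2}$ with
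$\ric=n-1$. Then $W_0$ is a nonzero Weyl operator, $Q(\Id,W_0)=0$ and
$Q(W_0)=(n-1)W_0$. The solution of the ODE starting at $\Id+2W_0$ thus
blows up in the direction of $W_0$. By the main theorem of Richard and
Seshadri \cite{RS}, a nontrivial invariant nonnegativity condition
contains no nonzero Weyl operator. Hence $\Id+2W_0\notin\cC$, and some
normalized $\nu\in\cC^*$ has $\ps{W_0}{\nu}<-1/2$. Apply \eqref{schur}
to this $\nu$.
\end{proof}

Along a Ricci flow, we write $\Box=\partial_t-\Delta$ on functions, and
$D_t$ for the time derivative in Uhlenbeck's moving frames. Thus
$(D_t-\Delta)\R=2Q(\R)$ and $\Box\scal=2|\ric|^2$. We use Hamilton's
maximum principle for systems \cite{Ha} also on domains with boundary.
There the solution must lie in the convex set on the parabolic
boundary.

Given a nontrivial invariant nonnegativity condition $\cC$, set
\[\ell=\inf\{a\geq0:\R+a\Id\in\cC\}.\]
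At a point where $\ell>0$, put $L=\R+\ell\Id$ and pick a normalized
$\nu\in N(L)$. Extend $\nu$ by radial parallel transport and
$D_t\nu=0$. Then $-\ps{\R}{\nu}$ is a smooth lower barrier for $\ell$,
and at the given point
\[\Box\bigl(-\ps{\R}{\nu}\bigr)
=-2\ps{Q(L)}{\nu}+4\ell\ps{\ric(L)\wedge\id}{\nu}-2(n-1)\ell^2 .\]
Lemma \ref{alg} therefore gives
\begin{equation}\label{ell}
\Box\ell\leq\lambda\bigl(\scal+n(n-1)\ell\bigr)\ell
\end{equation}
in the barrier sense. As $\ell$ is locally semiconvex, \eqref{ell}
also holds in the sense of distributions.

Next, let $(\xi_\alpha)$ be an orthonormal basis of
$\Lambda^2\simeq\mathfrak{so}(n)$, acting on tensors by derivations.
On covariant tensors we consider the operators
\[\Delta_L=\Delta+\sum_{\alpha,\beta}\R_{\alpha\beta}\,\xi_\alpha\xi_\beta,
\qquad\cL=\partial_t-\Delta_L .\]
The Lichnerowicz Laplacian $\Delta_L$ equals $-(dd^*+d^*d)$ on forms.
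A bundle map which is independent of time and parallel at all times
commutes with $\cL$. For an algebraic curvature tensor $Z$, expanding
and using the first Bianchi identity gives
\[\sum\R_{\alpha\beta}\,\xi_\alpha\xi_\beta Z=4Q(\R,Z)-\ric\cdot Z,\]
where $\ric\cdot Z$ is the sum of the actions of $\ric$ on the four
indices. Hence
\begin{equation}\label{lich}
\cL Z=(D_t-\Delta)Z-4Q(\R,Z).
\end{equation}
Since $g$ is parallel, $\cL g=-2\ric$ and $\cL\ric=0$, we have
\begin{equation}\label{chain}
\cL\,\Id=-4\ric\wedge\id,\qquad\cL(\ric\wedge\id)=-2\ric\wedge\ric .
\end{equation}
Taking $\R=\Id$ above gives
$\sum\xi_\alpha^2L=4\ric(L)\wedge\id-4(n-1)L$. If $L\in\cC$ and
$\nu\in N(L)$, then $h\mapsto\ps{h\cdot L}{\nu}$ is minimal at the
identity. Its Laplacian there is nonnegative, which means that
\begin{equation}\label{casimir}
\ps{\ric(L)\wedge\id}{\nu}\geq0 .
\end{equation}

Finally, we need a strong maximum principle for an arbitrary cone. We
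deduce it from Bony's argument \cite{Bo}, which Brendle and Schoen
\cite{BS} applied to isotropic curvature; see also \cite{Ha,Ev}.

\begin{lem}\label{smp}
Let $\cC$ be an invariant cone. Let $g(t)$ be a possibly incomplete
Ricci flow on an open time interval, with $\R\in\cC$. At each time, the
cones $N(\R(x,t))$ are invariant under parallel transport.
\end{lem}

\begin{proof}
Work on Uhlenbeck's frame bundle, with horizontal fields
$X_1,\dots,X_n$, so that $(\partial_t-\sum X_i^2)\R=2Q(\R)$. For a
frame $e$ and $\nu\in S^2_B\Lambda^2\mathbb{R}^n$, define
\[\psi(e,t,\nu)=\min_{\mu\in\cC^*}
\bigl(\|\nu-\mu\|^2+2\ps{\R(e,t)}{\mu}\bigr).\]
This function is continuous and nonnegative, and it vanishes exactly
when $\nu\in N(\R(e,t))$. For the minimizer $\mu$, the operator
$\R'=\R-\nu+\mu$ lies in $\cC$ and $\mu\in N(\R')$. So, locally,
\[\ps{Q(\R)}{\mu}\geq\ps{Q(\R)-Q(\R')}{\mu}\geq-C\|\nu-\mu\|.\]
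Suppose that $f$ is smooth and that $\psi-f$ has a local minimum at
some point. The same is then true with $\psi$ replaced by the smooth
function obtained by freezing $\mu$. At that point
$\partial_\nu f=2(\nu-\mu)$ and
\begin{equation}\label{visc}
\Bigl(\sum X_i^2-\partial_t\Bigr)f\leq-4\ps{Q(\R)}{\mu}\leq2C\|\partial_\nu f\|.
\end{equation}

Consider a closed coordinate ball with centre $y_0$ and radius
$\varrho$ which meets $\{\psi=0\}$ only at a boundary point $y_1$.
Suppose that some $X_i$ is not tangent to the sphere at $y_1$. For
$\kappa$ large, $f(y)=e^{-\kappa|y-y_0|^2}-e^{-\kappa\varrho^2}$
violates \eqref{visc} on a small compact neighbourhood $U$ of $y_1$.
For small $\eta>0$, the function $\psi-\eta f$ is positive on
$\partial U$ and vanishes at $y_1$. It thus has an interior minimum, a
contradiction.

So each combination $\sum a_iX_i$ is tangent to $\{\psi=0\}$ in the
sense of Bony. By \cite[Théorème 2.1]{Bo}, its flow preserves this
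closed set. This gives the result along broken geodesics, hence along
all curves.
\end{proof}

\section{Local limits of Ricci flows.}\label{limits}

In this section we fix $A\geq1$ and an invariant cone
$\cC\subset\cC_{\scal}$. We denote by $B_\varrho$ the Euclidean ball of
radius $\varrho$ about $0\in\mathbb{R}^n$.

\subsection{The space of limit flows.}

Consider compact Ricci flows $(M_k,g_k(t))_{t\in(0,T_k]}$ with
$T_k\to\infty$ and $\|\R\|\leq A/t$. Assume that the distance from $\R$
to $\cC$ goes to zero, uniformly on $M_k$ and on compact time
intervals. Choose a point of $M_k$ and an orthonormal frame there for
$g_k(1)$, and pull back the whole flow by the exponential map of
$g_k(1)$. This is the usual way of avoiding collapse; compare
\cite{Gl} and the lifted flows of \cite[Section 5]{DLSST}.

By Shi's estimates and the estimates in normal coordinates of
\cite{Ha2}, there is $r=r(n,A)>0$ such that a subsequence converges
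smoothly to a Ricci flow $g(t)$ on $B_r\times(0,\infty)$. Let
$\cF=\cF(n,A,\cC)$ be the set of all such limits. It has the following
properties.

\begin{itemize}
\item[(F1)] Each $g\in\cF$ satisfies $\R\in\cC$ and
$|\nabla^j\R|\leq C_jt^{-1-j/2}$. The metric $g(1)$ is within a factor
$2$ of the Euclidean one, with uniform bounds on all derivatives. By a
diagonal argument, $\cF$ is compact for local smooth convergence.

\item[(F2)] If $g\in\cF$, $y\in B_r$ and $q>0$, then the flow
$q^{-1}g(qt)$ near $y$ is isometric to an element of $\cF$ near $0$, by
a map independent of $t$. To see this, rescale the $g_k$ and move
their base points to the images of $y$.

\item[(F3)] Each $g(t)$ is real analytic in its normal coordinates
\cite{Ko2}. Moreover $t\mapsto g(t)$ is real analytic, and its Taylor
series converge locally uniformly on $B_r$. Indeed, on a compact flow
with $\|\R\|\leq M_0$ on $[0,\Omega]$, Kotschwar \cite{Ko} proves
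$t^j|\partial_t^j\R|\leq C^{j+1}j!$ with $C=C(n,M_0,\Omega)$. These
estimates pass to the limit.
\end{itemize}

By analyticity in space, a tensor which is parallel on a small ball
extends to a parallel tensor on $B_r$ \cite[Chapter II, \S10]{KN}. In
particular, parallel tensors can be carried along in (F2).

The Taylor series of $g(t)$ at $t_0$ is determined by $g(t_0)$ through
the equation, and it inherits any local product or Kähler structure of
$g(t_0)$. So a distribution $E$ which is parallel at one time is
parallel at all times, and the corresponding local factor evolves by
Ricci flow. Likewise, a parallel orthogonal complex structure on $E$
stays so at all times, and an Einstein factor evolves by homotheties.
We write $\R_E$, $\ric_E$, $\scal_E$ for the curvatures of the factor,
extended by zero.

\begin{lem}\label{factor}
Let $g\in\cF$ and let $E$ be a parallel distribution. Then
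$\R_E\in\cC$. If the factor is not flat, then $\scal_E>0$ everywhere,
and the factor is not Einstein of dimension at least $3$ at any time.
\end{lem}

\begin{proof}
By (F2) it is enough to look at the point $(0,1)$. Let $\mathcal{G}$ be
the set of pairs $(g',E')$ where $g'\in\cF$, $E'$ is a parallel
distribution of the same rank as $E$, and $\R_{E'}(0,1)$ is in the
$O(n)$-orbit of $\R_E(0,1)$. This set is compact. It is stable under
moving the origin along the leaf of $E'^\perp$.

Put $f=\scal_{E'^\perp}$ and $\sigma(t)=\min_{\mathcal{G}}f(0,t)$. The
function $f$ is constant along the leaves of $E'$. So for a pair
achieving $\sigma(t)$, the function $f(\cdot,t)$ has a local minimum at
$0$. Since $\Box f\geq0$, we get $\partial_tf(0,t)\geq0$. The locally
Lipschitz function $\sigma$ is thus nondecreasing. It goes to zero at
infinity, so $\sigma(1)\leq0$. A pair achieving $\sigma(1)$ has
nonnegative scalar curvature, and therefore
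$\scal_E(0,1)\geq-\sigma(1)\geq0$.

We have shown that every factor of every element of $\cF$ has
nonnegative scalar curvature. If it vanishes at some point, the factor
is Ricci flat at earlier times by the scalar strong maximum principle.
It is then static, hence flat because $\|\R\|\leq A/t$ for all $t$. An
Einstein factor with positive scalar curvature would vanish in finite
time, which is impossible.

Finally, we now know that $\sigma(1)=0$. For a pair achieving this
value, the factor $E'^\perp$ is flat, so
$\R_{E'}(0,1)=\R_{g'}(0,1)\in\cC$.
\end{proof}

\subsection{Holonomy and normal cones.}

From here to the end of Section \ref{linear}, we assume that $\Id$ is
an interior point of $\cC$.

Let $g\in\cF$, and let $E_0\oplus E_1\oplus\dots\oplus E_l$ be its de
Rham decomposition, with $E_0$ flat. The holonomy group is a product
$H_1\times\dots\times H_l$, where $H_i$ acts irreducibly on $E_i$. By
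Berger's classification \cite[Chapter 10]{Be}, an irreducible manifold
whose holonomy is neither special orthogonal nor unitary is Einstein.
So Lemma \ref{factor} shows that $H_i=SO(E_i)$, or that
$H_i=U(E_i,J_i)$ with $\dim E_i\geq4$. The $E_i$ and $J_i$ do not
depend on time. They commute with $\ric$, so they are also constant for
$D_t$.

Let $\cK_i$ be the bundle of curvature operators with image in the Lie
algebra of $H_i$. Then $Q(\cK_i,\cK_i)\subset\cK_i$, and
$Q(\cK_i,\cK_j)=0$ for $i\neq j$. The $H_i$-average of $Z\in\cK_i$ is
$\scal(Z)L_i$, where $L_i$ is the curvature operator of a round sphere
or of a complex projective space, with scalar curvature $1$. By Lemma
\ref{factor}, $L_i\in\cC$. Define
\[N=\{\nu\in\cC^*:\ps{L_i}{\nu}=0\text{ for }i=1,\dots,l\}.\]
This bundle of cones is invariant under parallel transport, in space
and for $D_t$.

\begin{lem}\label{normal}
At every point $N(\R)=N$. The linear vector field $Q(\R,\cdot)$
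preserves both $N$ and its dual cone $N^*$.
\end{lem}

\begin{proof}
Let $\nu\in N$ and $Z\in\cC\cap\cK_i$. The function
$h\mapsto\ps{h\cdot Z}{\nu}$ on $H_i$ is nonnegative with mean zero, so
$\ps{Z}{\nu}=0$. Taking $Z=\R_{E_i}$ gives $N\subset N(\R)$.
Conversely, let $\nu\in N(\R)$. By Lemma \ref{smp}, it annihilates the
holonomy orbit of $\R$. Averaging gives
$\sum\scal_{E_i}\ps{L_i}{\nu}=0$, whence $\nu\in N$.

Let $\Phi_a$, for $a\geq0$ small, be the flow of Hamilton's ODE. Then
$\Phi_a(\R)=\sum\Phi_a(\R_{E_i})$ with
$\Phi_a(\R_{E_i})\in\cC\cap\cK_i$, so $N\subset N(\Phi_a(\R))$. The
differential $d\Phi_a$ maps $N^*$, which is the tangent cone at $\R$,
into the tangent cone at $\Phi_a(\R)$. Hence
$\ps{d\Phi_aZ}{\nu}\geq0$ for $Z\in N^*$ and $\nu\in N$. When
$\ps{Z}{\nu}=0$, differentiating at $a=0$ gives
\[\ps{Q(\R,Z)}{\nu}=\ps{Z}{Q(\R,\nu)}\geq0 .\]
This is the invariance condition for both cones.
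\end{proof}

Suppose $N\neq\{0\}$. The normalized elements of $N$ form a compact
convex set. Let $\nu_*$ be its barycenter; it is parallel and
$D_t\nu_*=0$. The projection of $\nu_*$ on $\cK_i$ is $H_i$-invariant
and orthogonal to $L_i$, so $\nu_*\perp\cK_i$. A nonnegative affine
function on a compact convex set of dimension $d$ is at most $d+1$
times its value at the barycenter. Therefore
\begin{equation}\label{bary}
\ps{Z}{\nu}\leq C(n)\ps{Z}{\nu_*}\qquad
\text{for $Z\in N^*$ and normalized $\nu\in N$.}
\end{equation}

\subsection{Distortion of the metric.}

The Ricci curvature of $g\in\cF$ need not be nonnegative. The next
lemma will serve as a substitute.

\begin{lem}\label{distort}
There is $C=C(n,A,\cC)$ such that any $g\in\cF$ with $N\neq\{0\}$
satisfies
\[g(t')\leq C(t'/t)^{1/2}g(t)\qquad\text{for }0<t\leq t'.\]
\end{lem}

\begin{proof}
We work on one factor $E=E_i$, $i\geq1$. If $J$ is an orthogonal
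complex structure on $E$ and $z_j=(e_j-\sqrt{-1}Je_j)/\sqrt2$ is a
unitary basis, set
\[\sigma_J(L)=\sum_{j<k}\ps{L(z_j\wedge z_k)}{\bar z_j\wedge\bar z_k},\]
the inner product being extended bilinearly. The $U(E,J)$-invariant
curvature operators on $E$ are spanned by those of the sphere and of
the projective space, and $\sigma_J$ vanishes on the latter.

Average a nonzero element of $N$ over $H_i\times O(E^\perp)$. The
result is a nonzero element of $\cC^*$ which annihilates $L_i$. In an
orthonormal basis adapted to $E$, it is therefore a functional of the
form
\[a_1\sigma_{J_i}+a_2\sum_{e_j\in E,\ e_k\in E^\perp}\sec(e_j,e_k)
+a_3\sum_{e_j,e_k\in E^\perp,\ j<k}\sec(e_j,e_k),\]
where $a_1=0$ if $H_i=SO(E)$. It is nonnegative on the $O(n)$-orbit of
$\R_E$.

\medskip\noindent\emph{First case: $a_1=0$.} Exchanging a unit vector
$e\in E$ with one of $E^\perp$ gives $a_2\ric_E(e,e)\geq0$. If
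$a_2\neq0$, then $\ric_E\geq0$, because $\scal_E>0$. If $a_2=0$, then
$a_3>0$ and $\dim E^\perp\geq2$. Exchanging two vectors then shows that
$\R_E$ has nonnegative sectional curvature. In both situations $g(t)$
is nonincreasing on $E$.

\medskip\noindent\emph{Second case: $a_1\neq0$.} Write
$\dim E=2m\geq4$. Averaging the functional over the $O(E)$-orbit of
$L_i$ gives $a_1>0$. So the cone $\cC$ has the following property:
\begin{itemize}
\item[$(*)$] if $L\in\cC$ is supported on a $2m$-dimensional subspace,
then $\sigma_{J'}(L)\geq0$ for every orthogonal complex structure $J'$
on this subspace.
\end{itemize}
Let $\cF_m$ be the set of all triples $(g,E,J)$, where $g\in\cF$, $E$
is a parallel distribution of rank $2m$, and $J$ is a parallel
orthogonal complex structure on $E$. Here $E$ may be reducible. This
set is compact and stable under (F2). It is enough to prove the
estimate on $E$ for all such triples.

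By Lemma \ref{factor}, $(*)$ applies to $\R_E$. Write
$\bis(e_j,e_k)=\sec(e_j,e_k)+\sec(e_j,Je_k)$ for $j\neq k$. If $J'$ is
obtained by replacing $z_1$ with $\bar z_1$, then
\begin{equation}\label{perp}
\sigma_{J'}(\R_E)=\sum_{j\geq2}\bis(e_1,e_j)=:\ric^\perp(e_1)\geq0 .
\end{equation}
This is the orthogonal Ricci curvature studied by Ni and Zheng
\cite{NZ}. If instead we replace $z_1,z_2$ with
$\cos\theta\,z_1+\sin\theta\,\bar z_2$ and
$\cos\theta\,z_2-\sin\theta\,\bar z_1$, then
$\sigma_{J'}(\R_E)/\sin^2\theta$ equals
\[\sum_{j\geq3}\bigl(\bis(e_1,e_j)+\bis(e_2,e_j)\bigr)
+\cos^2\theta\bigl(\sec(e_1,Je_1)+\sec(e_2,Je_2)+2\bis(e_1,e_2)\bigr).\]
Letting $\theta\to0$ gives $\ric(e_1,e_1)+\ric(e_2,e_2)\geq0$. So the
volume element of each complex $2$-plane in $E$ is nonincreasing in
time.

For $q\geq1$, let $\Theta(q)$ be the maximum of $g(q)(e,e)$ over all
triples in $\cF_m$ and all $g(1)$-unit vectors $e\in E$ at the origin.
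By (F2), every triple satisfies $g(qt)\leq\Theta(q)g(t)$ on $E$, at all
points and times. Fix a maximizing triple and vector $e=e_1$. Complete
$e_1$ to a unitary basis for $g(1)$ which diagonalizes $g(q)$, with
eigenvalues $\kappa_1\geq\dots\geq\kappa_m$. Since
$\kappa_1\kappa_2\leq1$, we have $\kappa_j\leq1$ for $j\geq2$.

We now argue as in the Schwarz lemma. On the leaf of $E$ through $0$,
take a local holomorphic vector field $V$ with $V(0)=z_1$ and
$\nabla^{g(1)}V(0)=0$. The function
$\log|V|^2_{g(q)}-\log|V|^2_{g(1)}$ is maximal at $0$. Evaluate its
complex Hessian on $(z_j,\bar z_j)$. The first term contributes at
least $-C\kappa_j\|\R(g(q))\|$, and the second contributes exactly
$\bis_{g(1)}(e_1,e_j)$. Summing over $j\geq2$, we obtain
\begin{equation}\label{small}
\ric^\perp_{g(1)}(e)\leq C/q .
\end{equation}

We claim that $\ric_{g(1)}(e,e)\geq-1/4$ when $q$ is large enough.
Otherwise, \eqref{perp}, \eqref{small} and compactness give a triple
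and a unit vector $e\in E$ at $(0,1)$ with $\ric^\perp(e)=0$ and
$\ric(e,e)\leq-1/4$. Apply Lemma \ref{smp} to the flow on the leaf,
with the cone of operators on $E$ whose extension by zero is in $\cC$.
By \eqref{perp}, we get $\ric^\perp(he)=0$ for every $h$ in the
holonomy group of the leaf.

The nonflat irreducible factors $E_i\subset E$ are $J$-invariant. Their
holonomy is $U(m_i)$, where $2m_i=\dim E_i$ and $U(1)=SO(2)$. Let $v_i$
be the component of $e$ in $E_i$. On the unit sphere of $E_i$, the mean
of the Ricci curvature is $\scal_{E_i}/2m_i$, and that of the
holomorphic sectional curvature is $\scal_{E_i}/m_i(m_i+1)$. Averaging
over $h$ thus gives
\[\sum_i\scal_{E_i}\,|v_i|^2
\Bigl(\frac1{2m_i}-\frac{|v_i|^2}{m_i(m_i+1)}\Bigr)=0 .\]
All terms are nonnegative, so $v_i=0$ whenever $m_i\geq2$. Then $e$ is
tangent to a product of a flat factor and positively curved surfaces.
Hence $\ric(e,e)\geq0$, and the claim is proved.

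Finally, $q'\mapsto g(q)(e,e)/g(q/q')(e,e)$ touches the locally
Lipschitz function $\Theta$ from below at $q'=q$. For almost every
large $q$, we get
\[\frac{d\log\Theta}{d\log q}=-2\ric_{g(1)}(e,e)\leq\frac12 ,\]
and so $\Theta(q)\leq Cq^{1/2}$.
\end{proof}

\section{The linearized equation.}\label{linear}

Let $g\in\cF$ be such that $N\neq\{0\}$. Constants denoted by $C$
depend only on $n$, $A$ and $\cC$, and subscripts indicate any further
dependence. We consider an integer $p\geq2$ and times
\[\tau\in(0,1/2],\qquad s=\tau^p .\]
A quantity is $O(\tau^\infty)$ if it is bounded by $C_{p,j}\tau^j$ for
every $j$. Integrals are taken with respect to the evolving volume. By
(F1), $\vol_{g(t)}B_r\leq Ct^{-C}$ for $t\leq1$.

By Lemma \ref{distort}, a covariant $j$-tensor $T$ satisfies
$|T|_{g(t)}\leq C(t'/t)^{j/4}|T|_{g(t')}$ for $t\leq t'$. Let
$\chi\in C_c^\infty(B_r)$ be independent of time. The time derivative
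of $\nabla^2\chi$ has the form $\nabla\ric*d\chi$. Integrating it from
$t$ to $1$, we find
\begin{equation}\label{cut}
|\nabla\chi|\leq C_\chi t^{-1/4},\qquad
|\nabla^2\chi|\leq C_\chi t^{-3/4}\qquad(t\leq1).
\end{equation}
All cutoff functions below are of this kind and take values in $[0,1]$.

Fix a cutoff $\zeta$ supported in $B_{r/4}$ and equal to $1$ on
$B_{r/8}$. Let $\Omega=B_{3r/4}$, and let $Y$ be the family of
curvature tensors on $\bar\Omega\times[s,\tau]$ which solves
\[\cL Y=0,\qquad Y(s)=s\,\zeta\scal\cdot\Id,\qquad Y|_{\partial\Omega}=0 .\]
By \eqref{lich}, Lemma \ref{normal} and the maximum principle,
$Y\in N^*$.

\begin{lem}\label{decay}
For every $t_1\in[\tau/2,\tau]$ we have
$\int_{B_{r/2}}\ps{Y(t_1)}{\nu_*}\leq C_p\tau^{p/4-C}$.
\end{lem}

\begin{proof}
\emph{Step 1: the adjoint solution.} Take a cutoff $\chi_0$ supported
in $\Omega$ and equal to $1$ on $B_{r/2}$. On
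$\bar\Omega\times[s,t_1]$, solve backwards
\[-D_t\nu=\Delta\nu+4Q(\R,\nu)-\scal\cdot\nu,\qquad
\nu(t_1)=\chi_0\nu_*,\qquad\nu|_{\partial\Omega}=0 .\]
By Lemma \ref{normal} and the maximum principle, $\nu\in N$. In
particular $\|\nu\|\leq C\ps{\Id}{\nu}$. The self-adjoint operator
$Q(\R,\cdot)$ preserves $\cK_i$, so $\nu\perp\cK_i$ for all $i$.

For a set $U\subset\Omega$, put
\[M(U)=\sup_{t\in[s,t_1]}\int_U\ps{\Id}{\nu}.\]
The maximum principle gives the crude bound $\|\nu\|\leq C(\tau/s)^C$,
so $M(\Omega)\leq\tau^{-C_p}$. Let $v=\tau^{-C}\geq1$ be a bound for
$\vol_{g(t_1)}B_r$. Its exponent does not depend on $p$.

If $Z$ vanishes on $\partial\Omega$, then
$\frac{d}{dt}\int\ps{Z}{\nu}=\int\ps{\cL Z}{\nu}$. Taking $Z=Y$, we see
that it is enough to prove
\begin{equation}\label{goal}
\int\zeta\scal\ps{\Id}{\nu}\leq C_p\,v\,s^{-3/4}\qquad\text{at time }s.
\end{equation}
Suppose that $|Z|\leq Ct^{-a}$ and $|\nabla Z|\leq Ct^{-a-1/2}$, and
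let $\chi$ be a cutoff supported in $B_{r/3}$. Write
$M_\chi=M(\supp\chi)$. Then \eqref{cut} gives
\begin{equation}\label{dual}
\Bigl|\frac{d}{dt}\int\chi\ps{Z}{\nu}-\int\chi\ps{\cL Z}{\nu}\Bigr|
\leq C_\chi t^{-a-3/4}M_\chi .
\end{equation}

\medskip\noindent\emph{Step 2: the pairing with $\ric\wedge\ric$.} We
show that
\begin{equation}\label{y2}
\Bigl|\int\chi\ps{\ric\wedge\ric}{\nu}\Bigr|
\leq C_{p,\chi}\bigl(v\tau^{-2}+t^{-7/4}M_\chi\bigr).
\end{equation}
Expand $\ric\wedge\ric=\sum\ric_{E_i}\wedge\ric_{E_j}$. When $i\neq j$,
the two tensors come from different factors, so
$\cL(\ric_{E_i}\wedge\ric_{E_j})=0$. The estimate for this term follows
by integrating \eqref{dual} from $t$ to $t_1$, with $a=2$. When $i=j$
and $H_i=SO(E_i)$, the term lies in $\cK_i$ and contributes nothing.

There remains the case $i=j$ and $H_i=U(E_i,J)$. For a $4$-form
$\beta$, let $\beta'$ be its component in $\Lambda^{2,2}E_i^*$, and set
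\[\Psi\beta=\tfrac14\bigl(\beta'-3\beta'(\cdot,\cdot,J\cdot,J\cdot)\bigr).\]
This is an algebraic curvature tensor on $E_i$, and it agrees with
$\beta$ on quadruples $(z_a,z_b,\bar z_c,\bar z_d)$. Let
$\rho=\ric_{E_i}(J\cdot,\cdot)$ be the Ricci form of the factor. The
tensor
\[\ric_{E_i}\wedge\ric_{E_i}-\tfrac12\Psi(\rho\wedge\rho)\]
is invariant under the rotations $e^{\theta J}$ and vanishes on those
quadruples. It therefore lies in $\cK_i$.

Define an $(n-4)$-form $\mu$ by
$\beta\wedge\mu=\ps{\Psi\beta}{\nu}\,d\!\vol$ for all $\beta$. Then
$|\mu|\leq C\ps{\Id}{\nu}$, and the term to be estimated is
$\frac12\int\chi\,\rho\wedge\rho\wedge\mu$. The map $\Psi$ is parallel
and independent of time, so it commutes with $\cL$. By duality
$\partial_t\mu=-\Delta_L\mu$, and $d\mu$ solves the same equation. At
time $t_1$, the form $\mu$ is parallel on $B_{r/2}$, so $d\mu=0$ there.

Any solution $\omega$ of this backward equation and any cutoff $\eta$
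supported in $\Omega$ satisfy, for a suitable $C$,
\[\frac{d}{dt}\Bigl(t^C\!\int\eta^2|\omega|^2\Bigr)
\geq t^C\!\int\eta^2|\nabla\omega|^2-4t^C\!\int|\nabla\eta|^2|\omega|^2 .\]
Set $F(U)=\int_s^{t_1}t^{C-1/2}\int_U|d\mu|^2\,dt$. Taking $\omega=\mu$
and $\eta=\chi_0$ gives $F(B_{r/2})\leq\tau^{-C_p}$. Now take
$\omega=d\mu$, with $\eta$ supported in $U\subset B_{r/2}$ and equal to
$1$ on $U'$. By \eqref{cut},
\[\sup_t\ t^C\!\int_{U'}|d\mu|^2\leq C_\eta F(U),\qquad\text{hence}\qquad
F(U')\leq C_\eta\tau^{1/2}F(U).\]
Iterating over nested balls, we obtain
$\int_{B_{r/3}}|d\mu|^2=O(\tau^\infty)$, uniformly in $t$.

The form $\rho$ is closed and $\cL\rho=0$. So $\rho(t)=\rho(1)+d\alpha$
with $\alpha=\int_t^1d^*\rho\,dt'$. By (F1) and Lemma \ref{distort},
both $\rho(1)$ and $\alpha$ have $g(t)$-norm at most $Ct^{-1/2}$.
Stokes' formula gives
\[\int\chi\,\rho\wedge\rho\wedge\mu
=\int\chi\,\rho(1)\wedge\rho\wedge\mu
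-\int d\chi\wedge\alpha\wedge\rho\wedge\mu
+\int\chi\,\alpha\wedge\rho\wedge d\mu .\]
The first two terms are bounded by $C_\chi t^{-7/4}M_\chi$, and the
last one is $O(\tau^\infty)$. This proves \eqref{y2}.

\medskip\noindent\emph{Step 3: the mass of $\nu$.} We use \eqref{chain}
and integrate \eqref{dual} from $t$ to $t_1$, first with
$Z=\ric\wedge\id$ and then with $Z=\Id$. Starting from \eqref{y2}, this
gives in turn
\begin{align}
\Bigl|\int\chi\ps{\ric\wedge\id}{\nu}\Bigr|
&\leq C_{p,\chi}\bigl(v\tau^{-1}+t^{-3/4}M_\chi\bigr),\label{y1}\\
\int\chi\ps{\Id}{\nu}&\leq C_{p,\chi}\bigl(v+\tau^{1/4}M_\chi\bigr).\notag
\end{align}
Apply the second inequality to $j$ nested cutoffs between $B_{r/3}$ and
$B_{r/4}$. We get
$M(B_{r/4})\leq C_{p,j}(v+\tau^{j/4}M(\Omega))$. Choosing $j$ large in
terms of $p$ yields $M(B_{r/4})\leq C_pv$.

\medskip\noindent\emph{Step 4: conclusion.} We have
$\cL(\scal\cdot\Id)=2|\ric|^2\Id-4\scal\cdot\ric\wedge\id$. Also
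$\scal\leq C/t$, and $\ps{\ric\wedge\id}{\nu}\geq0$ by \eqref{casimir}.
So \eqref{dual} and \eqref{y1}, with $\chi=\zeta$, give
\[\frac{d}{dt}\int\zeta\scal\ps{\Id}{\nu}
\geq-C_p\,v\bigl(\tau^{-1}t^{-1}+t^{-7/4}\bigr).\]
At time $t_1$ the integral is at most $Cv/\tau$. Since $p\geq2$, we
have $\tau^{-1}(1+\log(\tau/s))\leq C_ps^{-3/4}$. Integrating from $s$
to $t_1$ proves \eqref{goal}.
\end{proof}

We now transfer this estimate to the flows which approximate $g$.
Convergence of cones means Hausdorff convergence of their intersections
with the unit ball.

\begin{prop}\label{key}
For any $\delta>0$ there is $\tau=\tau(n,A,\cC,\delta)\in(0,1/2]$ with
the following property. Let $g_k$ be Ricci flows on $B_r$ which
converge smoothly to some $g\in\cF$. Let $\cC_k\to\cC$ be nontrivial
invariant nonnegativity conditions, and let $\ell_k$ be the function
$\ell$ associated with $g_k$ and $\cC_k$. Let $\eps_k>0$ go to zero,
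and suppose that $u_k=\ell_k/\eps_k$ satisfies
\[u_k\leq\min(t\scal_g,1)+o(1)\]
locally uniformly on $B_r\times(0,\tau]$. Then
$\limsup u_k(0,\tau)<\delta$.
\end{prop}

\begin{proof}
By convexity, every compact subset of the interior of $\cC$ lies in
$\cC_k$ for large $k$. If $N=\{0\}$, then $\R_g$ is interior to $\cC$,
so $u_k(0,\tau)=0$ for large $k$. Assume now that $N\neq\{0\}$.

Choose $\Lambda=\Lambda(n,A,\cC)>0$ so that
$\Lambda\Id-4t\ric\wedge\id$ is everywhere interior to $\cC$. Take a
cutoff $\psi$ supported in $B_{r/8}$ and equal to $1$ on $B_{r/16}$. On
$\bar\Omega\times[s,\tau]$, set
\[\ph=2(t/s)^\Lambda\exp\bigl(C_1(t/\tau)^{1/4}-\tau^{-1/4}\psi\bigr).\]
By \eqref{cut}, and since $t\leq\tau$,
\[\frac{\Box\ph}{\ph}\geq\frac{\Lambda}{t}
+\Bigl(\frac{C_1}{4}-C\Bigr)\tau^{-1/4}t^{-3/4}.\]
We fix $C_1=4C$. Then
$\cL(Y+\ph\Id)=(\Box\ph)\Id-4\ph\ric\wedge\id$ is interior to $\cC$.
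Moreover $\ph\geq2$ outside $B_{r/8}$, and $\ph=O(\tau^\infty)$ on
$B_{r/16}$.

Keep $p$ and $\tau$ fixed, and consider the curvature tensors
$S_k=\R_{g_k}+\eps_k(Y+\ph\Id_{g_k})$. By \eqref{lich}, along $g_k$,
\[(D_t-\Delta)S_k=2Q(S_k)+\eps_k\bigl(\cL(Y+\ph\Id)+o(1)\bigr),\]
and the last term lies in $\cC_k$ for large $k$. The assumption on
$u_k$ shows that $S_k\in\cC_k$ on the parabolic boundary of
$\bar\Omega\times[s,\tau]$, for large $k$. By the maximum principle,
$S_k\in\cC_k$ everywhere.

At a point where $u_k>0$, pair $S_k$ with a normalized element $\nu_k$
of the normal cone to $\cC_k$ at $\R_{g_k}+\ell_k\Id$. This gives
$u_k\leq\ph+\ps{Y}{\nu_k}$. The $\nu_k$ are bounded, and their limits
are normalized elements of $N(\R_g)=N$. By \eqref{bary}, we have
pointwise
\[\limsup u_k\leq\ph+C\ps{Y}{\nu_*}.\]

On $B_{r/16}\times[\tau/2,\tau]$ and for large $k$, inequality
\eqref{ell} gives $\Box u_k\leq Cu_k/\tau$. The metrics $g_k(t)$ there
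are within a factor $\tau^{-C}$ of the Euclidean metric, and their
scalar curvature is bounded by $C/\tau$. The constant in Moser's mean
value inequality depends polynomially on these bounds and on the size
of the cylinder. Hence
\[u_k(0,\tau)\leq\tau^{-C}\int_{\tau/2}^\tau\int_{B_{r/16}}u_k\,dt .\]
The $u_k$ are uniformly bounded on this cylinder. Fatou's lemma and
Lemma \ref{decay} give $\limsup u_k(0,\tau)\leq C_p\tau^{p/4-C}$, with
$C$ independent of $p$. We choose $p>4C$, and then $\tau$ small.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{proofmain}

We first record a bound on the full curvature. It is a standard
blow-up argument; compare \cite{Kn}.

\begin{lem}\label{full}
A compact Ricci flow with $|\scal|+\|\R_\cW\|\leq A/t$ on $(0,T]$, and
smooth up to $t=0$, satisfies $\|\R\|\leq A'(n,A)/t$.
\end{lem}

\begin{proof}
Otherwise, take a sequence of such flows on which the maximum of
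$t\|\R\|$ goes to infinity. Rescale so that $\|\R\|=1$ at a maximum
point. Then $\|\R\|\leq2$ during the preceding unit of time. Pulling
back by the exponential map, we get a nonflat local limit flow with
$\scal=0$ and $\R_\cW=0$. But $\Box\scal=2|\ric|^2$ forces $\ric=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the cone is nontrivial and, by scaling, that
$\eps=1$. Then $\ell\leq1$ at time zero, and $S=\scal+n(n-1)$ stays
nonnegative. Let $\lambda$ be given by Lemma \ref{alg}, and put
$\delta=1/(2\lambda)$. For each integer $k\geq6\lambda$, define
\begin{gather*}
\beta_k=\lambda n(n-1)(3+k\delta)^2+1,\qquad K_k=2(3+k\delta)k^{\lambda A},\\
c_k=\frac{1}{k\bigl(\beta_k+\lambda n(n-1)K_k\bigr)}.
\end{gather*}
Suppose that the theorem fails with the constants $(K_k,c_k)$ for every
$k$. We get cones $\cC_k$ and flows $(M_k,g_k(t))$ on which $\max\ell$
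first reaches $K_k$ at a time $T_k\leq c_k$.

On $[T_k/k,T_k]$, inequality \eqref{ell} gives
$\Box\ell\leq(\lambda A/t+\lambda n(n-1)K_k)\ell$. So $\max\ell$ grows
on this interval by a factor at most $e^{1/k}k^{\lambda A}$, and
$\max\ell>3+k\delta$ at time $T_k/k$. We compare $\ell$ with
\[w_k=2+\beta_kt+k\min(tS,\delta)\leq3+k\delta ,\]
a truncated form of the barrier of \cite{Ri}. There is a first time
$t_k\in(0,T_k/k)$ at which $\ell=w_k$ at some point $x_k$.

We claim that $t_kS(x_k,t_k)>\delta$. If not, the smooth function
$w=2+\beta_kt+ktS$ lies above $\ell$ up to time $t_k$ and touches it at
$(x_k,t_k)$. At this point $w\leq3+k\delta$, so
$\lambda w\leq3\lambda+k/2\leq k$. By \eqref{ell},
\[\beta_k+kS\leq\Box w\leq\lambda wS+\lambda n(n-1)w^2\leq kS+\beta_k-1,\]
which is absurd.

By Lemma \ref{alg}, $\|\R_\cW\|\leq\lambda(\scal+n(n-1)\ell)$. Also
$t\ell\leq K_kc_k\leq1/k$ on $[0,T_k]$. So Lemma \ref{full} gives
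$\|\R\|\leq A'/t$ on $(0,T_k]$, with $A'=A'(n,A)\geq1$.

After passing to a subsequence, the $\cC_k$ converge to a closed convex
cone $\cC\subset\cC_{\scal}$ which contains $\Id$. It is invariant, by
continuous dependence for the ODE. If $\Id$ is interior to $\cC$, let
$\tau=\tau(n,A',\cC,\delta)$ be given by Proposition \ref{key}.
Otherwise let $\tau=1$.

Rescale $g_k$ parabolically so that $t_k$ becomes $\tau$. The new flows
are defined on $(0,k\tau]$, and their functions $\ell_k$ satisfy
$t\ell_k\leq1/k$. Their lifts at $x_k$ therefore subconverge to some
$g\in\cF(n,A',\cC)$. Put $\eps_k=kt_k/\tau$, which goes to zero. Then
$u_k=\ell_k/\eps_k$ is the original $\ell$ divided by $k$. The choice
of $(x_k,t_k)$ and the claim give
\begin{gather*}
u_k\leq\min(t\scal_g,\delta)+o(1)\quad\text{locally uniformly on }B_r\times(0,\tau],\\
u_k(0,\tau)\geq\delta,\qquad\tau\scal_g(0,\tau)\geq\delta .
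\end{gather*}
If $\Id$ is interior to $\cC$, this contradicts Proposition \ref{key}.

If it is not, then $\cC$ has empty interior, because the $O(n)$-average
of an interior point would be interior and a positive multiple of
$\Id$. The span of $\cC$ is then a proper subspace which contains $\Id$
and is stable under $O(n)$ and $Q$. For $n\geq4$ it is not the space of
conformally flat operators. Indeed, $Q$ sends the curvature operator of
$S^{n-2}\times\mathbb{H}^2$ to that of a product of two spheres, which
is not conformally flat \cite{RS}. So, in any dimension, $\cC$ consists
of Einstein operators. By Lemma \ref{factor}, $g$ is flat. This
contradicts $\scal_g(0,\tau)>0$.
\end{proof}

\section{Manifolds with almost nonnegative $\cC$-curvature.}\label{appl}

\begin{proof}[Proof of Theorem \ref{almost}]
We follow the compactness argument of \cite{Ri,BCW}. Let $(M_k,g_k)$ be
counterexamples with $\eps_k\to0$. By the Bishop--Gromov inequality,
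their unit balls have volume bounded from below. By
\cite[Theorem 2]{BCW}, applied to $\cC_{IC1}$, the Ricci flows $g_k(t)$
exist on a common interval $[0,T]$. They satisfy $\|\R\|\leq A/t$ and
$\ric\geq-A$ there, with $A$ independent of $k$. Theorem \ref{main}
then gives $\R(g_k(t))\geq_\cC-K\eps_k\Id$ on $[0,T]$ for large $k$.

The lower Ricci bound controls the diameter. By
\cite[Corollary 6.2]{Si}, the volume stays bounded from below up to a
uniform time $t_0>0$. A subsequence of $(M_k,g_k(t_0))$ therefore
converges smoothly to a compact manifold whose curvature operator lies
in $\cC$. This manifold is diffeomorphic to $M_k$ for large $k$, a
contradiction.
\end{proof}

\end{document}
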